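\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\sB{\mathscr{B}}
\newcommand\sE{\mathscr{E}}
\newcommand\sO{\mathscr{O}}
\newcommand\sP{\mathscr{P}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sS{\mathscr{S}}
\newcommand\sU{\mathscr{U}}
\newcommand\sW{\mathscr{W}}
\newcommand\fS{\mathfrak{S}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Boundary-degenerate equations on convex domains]{Aleksandrov estimates and Harnack inequalities for boundary-degenerate equations on arbitrary convex domains}
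\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Aleksandrov--Bakelman--Pucci estimates and scale-invariant Krylov--Safonov Harnack inequalities, up to the boundary, for boundary-degenerate elliptic and parabolic operators with measurable coefficients on an \emph{arbitrary convex domain}. No data are prescribed on the degenerate boundary portion. The drift must point strictly inward, but the margin may be arbitrarily small, so no Fichera or Feller condition is needed. Our Aleksandrov estimates allow degeneracy of any order. The Harnack inequality applies to diffusion matrices comparable to a semiconcave one that vanishes to at most first order, and covers operators of Heston, Kimura and Wishart type. The main tool is a single bounded concave barrier, built from the domain alone, on which every admissible operator blows up at the boundary. As applications, we characterize the operators that obey the weak maximum principle for Lipschitz functions with partial Dirichlet data, and we prove an Evans--Krylov theorem and a viscosity comparison principle for Bellman equations of Wishart type on the closed cone of non-negative matrices.
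\end{abstract}

\subjclass[2020]{Primary 35B45, 35B50, 35B65, 35J70, 35K65; secondary 35D40, 35J60, 60J60}
\maketitle
\tableofcontents

\section{Introduction}

The theory of a uniformly elliptic operator $Au=-\tr(aD^2u)-\langle b,Du\rangle+cu$ with measurable coefficients rests on the Aleksandrov--Bakelman--Pucci (ABP) estimate and the Krylov--Safonov Harnack inequality \cite{CC,GT,KS}. So does the theory of fully nonlinear equations. Both tools break down near a portion $\partial_0\sO$ of the boundary of a domain $\sO\subset\RR^d$ along which $a$ degenerates. If $b$ points inward there, one nevertheless expects points of $\partial_0\sO$ to behave like interior points, as Daskalopoulos and Hamilton \cite{DH} found for the porous medium equation.

Feehan \cite{F} confirmed this for the weak and strong maximum principles, for functions that are $C^1$ up to a $C^{1,\alpha}$ boundary portion on which $a$ vanishes. In \cite[\S1]{F} he proposed two further goals. One is an ABP estimate involving only the non-degenerate boundary portion $\partial_1\sO$. The other is a comparison principle for viscosity solutions of fully nonlinear equations with data only on $\partial_1\sO$.

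The domains on which such operators arise are usually convex, but seldom smooth. They include the orthant, the simplex, and the cone of non-negative matrices, which is not even a manifold with corners. In this article we prove the ABP estimate and the Harnack inequality on every convex domain, with constants that see only its inner and outer radii. We also reach the second goal for a class of Bellman equations on the matrix cone, by showing that their solutions are classical. We do not prove a comparison principle for general nonlinear equations on general convex domains.

\subsection{Motivation from model examples}
\label{subsec:motivation}
Let $Au=-xu''-b_0u'$ on $(0,1)$, with $0<b_0<1$. The associated diffusion reaches $x=0$, and $1-x^{1-b_0}$ is a bounded solution vanishing at $x=1$. Some condition at $x=0$ is therefore unavoidable. If $u\in C^1[0,1]$, $u(1)=0$ and $Au=f$, then
$$
u(0)=\frac1{1-b_0}\int_0^1 f(x)\,(1-x^{1-b_0})\,\frac{x^{b_0}}{x}\,dx .
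$$
The classical ABP weight is $1/\det a=1/x$, which gives no information even for $f=1$. The drift improves it by a small power of the distance to the boundary. This gain is recorded by the barrier $\Psi=x^{1-\beta}$, $0<\beta<b_0$, which is bounded although $\Psi'$ and $-A\Psi$ grow like $x^{-\beta}$.

On an orthant one can use $\sum_ix_i^{1-\beta}$, because each face has its own coordinate. A power of the distance $\min_ix_i$ will not do, since its ridges contribute with the wrong sign. A general convex domain has no such coordinates, and its ridges may be dense. Our first task is to find a substitute.

\subsection{Domains and operators}
Fix $\Lambda\ge2$ and $\nu,r_0\in(0,1]$. Let $K\subset\RR^d$ be a compact convex set with $B_{1/\Lambda}\subset K\subset\bar B_\Lambda$, and set
$$
\gamma(x):=\inf\{s>0:x\in sK\},\qquad \rho:=1-\gamma,\qquad \pi(x):=x/\gamma(x)\in\partial K\quad(x\ne0).
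$$
The function $\rho$ is concave and $\Lambda$-Lipschitz on $\RR^d$, and comparable to $\dist(\cdot,\partial K)$ on $K$. Given a relatively open subset $\underline\sO\subset K$, put
$$
\sO:=\underline\sO\cap\Int K,\qquad \partial_0\sO:=\underline\sO\cap\partial K,\qquad \partial_1\sO:=\bar\sO\setminus\underline\sO .
$$
Our conditions on the coefficients are local, so an unbounded convex set is treated by truncating it far from $\sO$ and translating. We write
$$
G_{a,b}u:=\tr(aD^2u)+\langle b,Du\rangle,\qquad Au:=-G_{a,b}u+cu,\qquad Lu:=u_t+Au .
$$

\subsection{Properties of the coefficients}
Let $\sS^+(d)$ denote the set of non-negative symmetric $d\times d$ matrices.

\begin{defn}[Inward pairs]
A pair $(S,b)\in\sS^+(d)\times\RR^d$ is \emph{$\nu$-inward at} $y\in\partial K$ if
$$
G_{S,b}\varphi(y)\ge\nu|D\varphi(y)|
$$
for every $C^2$ function $\varphi$ whose restriction to $K$ has a local minimum at $y$.
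\end{defn}

With $\nu=0$, this is the usual second-order condition for a diffusion to be able to remain in $K$ \cite{BJ}. With $S=0$, it says that $\langle b,\vec n\rangle\ge\nu$ for every inward unit normal $\vec n$ at $y$.

\begin{defn}[Admissible coefficients]
\label{defn:admissible}
For $x\in K$, let $\sP(x)$ be the set of $(a,b)\in\sS^+(d)\times\RR^d$ with $|a|,|b|\le\Lambda$ for which there is a matrix $S\ge a$ with the following property. For each $y\in\partial K$ with $|y-x|\le r_0$, there is $S_y\in\sS^+(d)$ such that
$$
|S_y-S|\le\Lambda|y-x|\quad\text{and}\quad (S_y,b)\text{ is $\nu$-inward at }y .
$$
\end{defn}

We shall require that $(a(x),b(x))\in\sP(x)$. This condition is pointwise in $x$, and implies no continuity. It holds, with suitable constants, if $a$ is dominated by a Lipschitz field $\bar a$, $b$ is continuous, and $(\bar a,b)$ is $2\nu$-inward along the boundary. There is no smallness condition on $\Lambda/\nu$. Examples are given in Appendix \ref{sec:examples}.

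\subsection{Summary of main results}
Everything below depends on the following construction.

\begin{thm}[A universal barrier on a convex domain]
\label{thm:barrier}
There are constants $\beta=\beta(d,\Lambda,\nu)\in(0,1/2)$ and $\eps_0,C_*>0$, the last two depending also on $r_0$, and a concave function $\Psi\in C(K)\cap C^\infty(\Int K)$ with $-C_*\le\Psi\le0$, such that for all $x\in\Int K$,
\begin{align}
\label{eq:barrier}
G_{a,b}\Psi(x)&\ge\rho(x)^{-\beta}-C_* &&\text{for all }(a,b)\in\sP(x),\\
\label{eq:slope}
-\langle x,D\Psi(x)\rangle&\ge\tfrac14\rho(x)^{-\beta}&&\text{if }\rho(x)\le\eps_0 .
\end{align}
\end{thm}

We fix this $\beta$ and $\Psi$. For functions of $(t,x)$, a local maximum at $(t_0,x_0)$ is always understood relative to $\{t\le t_0\}$.

\begin{defn}[Natural boundary condition]
An upper semicontinuous function $u$ on $\underline\sO$, or on $(0,T)\times\underline\sO$, \emph{obeys} (N) if there are no $q>0$ and $\varphi\in C^2$ such that $u+q\Psi-\varphi$ has a local maximum at a point with $x\in\partial_0\sO$.
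\end{defn}

Condition (N) prescribes no data, and is automatic in the two standard settings (Lemma \ref{lem:natural}). It holds if $u$ is H\"older continuous up to $\partial_0\sO$ with exponent greater than $1-\beta$, and hence for the class $C^1(\underline\sO)$ of \cite{F}. It also holds for viscosity subsolutions when the equation itself is imposed on $\partial_0\sO$.

\begin{thm}[Elliptic ABP estimate with partial Dirichlet data]
\label{thm:ABP}
Let $A$ have measurable coefficients with $(a(x),b(x))\in\sP(x)$ a.e. Assume that $c\ge0$, that $c$ and $1/\det a$ are locally bounded on $\sO$, and that some $\Phi\in C^2(\RR^d)$ obeys $0\le\Phi\le R$ and $A\Phi\ge1$ a.e. on $\sO$. If $u\in W^{2,d}_{\rm loc}(\sO)\cap C(\bar\sO)$ obeys {\rm(N)} and $Au\le f$ a.e., then for every $p\in[d,\infty)$,
\begin{equation}
\label{eq:ABP}
\sup_\sO u\le\sup_{\partial_1\sO}u^++C(1+R)\left(\int_\sO(f^+)^p\,\frac{\rho^{\beta(p-d+1)}}{\det a}\,dx\right)^{1/p},
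\end{equation}
where $C=C(d,\Lambda,\nu,r_0)$.

The estimate also holds if $u$ is bounded and upper semicontinuous on $\bar\sO$ and is a viscosity subsolution on $\underline\sO$ of $\inf_\theta A^\theta u\le f$, with $f\in C(\underline\sO)$. Here each $A^\theta$ is to obey the hypotheses at every point of $\underline\sO$, with the same $\Phi$ and with $c^\theta\le\Lambda$, and $\det a$ is replaced by any positive continuous lower bound on $\sO$ for all the $\det a^\theta$.
\end{thm}

One can take $\Phi=1/c_0$ if $c\ge c_0>0$. If $\sO\subset B_{r_0}(y)$ for some $y\in\partial K$ with inward unit normal $\vec n$, one can take $\Phi=(r_0-\langle\vec n,x-y\rangle)/\nu$. No such function is needed in the parabolic case. Let $\sQ=(0,T)\times\sO$ and $\partial_1\sQ=(\{0\}\times\bar\sO)\cup([0,T]\times\partial_1\sO)$.

\begin{thm}[Parabolic ABP estimate with partial Dirichlet data]
\label{thm:ABP_parabolic}
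Let $L$ have measurable coefficients with $(a(t,x),b(t,x))\in\sP(x)$ a.e. Assume that $c\ge0$ and that $c$ and $1/\det a$ are locally bounded on $\sQ$. If $u\in W^{2,d+1}_{\rm loc}(\sQ)\cap C(\bar\sQ)$ obeys {\rm(N)} and $Lu\le f$ a.e., then for every $p\in[d+1,\infty)$,
$$
\sup_\sQ u\le\sup_{\partial_1\sQ}u^++C(1+T)\left(\int_\sQ(f^+)^p\,\frac{\rho^{\beta(p-d)}}{\det a}\,dx\,dt\right)^{1/p},
$$
where $C=C(d,\Lambda,\nu,r_0)$.
\end{thm}

\begin{rmk}[The weight and the exponent]
For Kimura and Wishart operators, $\rho^\beta/\det a$ is integrable up to all edges and vertices. Thus \eqref{eq:ABP} holds with the classical exponent $p=d$ and a \emph{finite} measure. If $\det a$ is merely bounded below by a positive multiple of $\rho^\ell$, then \eqref{eq:ABP} gives an unweighted $L^p$ estimate for all $p\ge d$ with $p\ge d-1+\ell/\beta$. For operators of Heston type, large exponents are necessary: no finite measure works with $p=d\ge2$ when the inward drift is small (Appendix \ref{sec:sharpness}).
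\end{rmk}

The Harnack inequality requires a reference geometry. Fix $\lambda\in(0,1]$ and $x_0\in K$. Let $a_0$ be a $\Lambda$-Lipschitz symmetric matrix field on $K\cap B_{r_0}(x_0)$ such that
\begin{equation}
\label{eq:a0}
\begin{gathered}
\lambda\rho I\le a_0\le\Lambda I,\qquad a_0(x)-\Lambda|x|^2I\ \text{ is concave},\\
a_0(y)\vec n=0\ \text{ for every normal $\vec n$ at }y\in\partial K .
\end{gathered}
\end{equation}
Concavity refers to the order of symmetric matrices. It holds, for large $\Lambda$, for every $C^{1,1}$ field. On any $K$, the field $a_0=\rho I$ obeys \eqref{eq:a0}. Define
\begin{gather*}
\sE(x):=\{(a,b)\in\sP(x):\lambda a_0(x)\le a\le\Lambda a_0(x)\},\\
g_r(x):=a_0(x)+r^2I,\qquad E_r(x):=r\,g_r(x)^{1/2}B_1,\\
\sB_r(x):=K\cap(x+E_r(x)),\qquad Q_r(t,x):=(t-r^2,t)\times\sB_r(x).
\end{gather*}
Note that $B_{r^2}\subset E_r(x)\subset B_{Cr}$ for $r\le1$.

\begin{defn}[Solution classes]
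For a constant $F\ge0$, let $\fS^-(F)$ be the class of upper semicontinuous functions $u$ that obey (N) and have the following property. If $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $(t,x)$ with $x\in\Int K$, then
$$
\varphi_t(t,x)\le F+\limsup_{y\to x}\ \sup_{(a,b)\in\sE(y)}G_{a,b}\varphi(t,y),
$$
where $y=x$ is allowed. We write $u\in\fS(F)$ if $\pm u\in\fS^-(F)$.
\end{defn}

By the Bony maximum principle \cite{Lions,Tso}, $\fS(F)$ contains the strong solutions of $|u_t-G_{a,b}u|\le F$ with measurable coefficients in $\sE(x)$, provided $\pm u$ obey (N). By Lemma \ref{lem:natural}, it also contains every continuous viscosity solution, up to $\partial_0\sO$, of a Bellman or Isaacs equation whose operators have coefficients in $\sE(x)$ and whose source terms are bounded by $F$. Elliptic equations correspond to functions independent of $t$.

\begin{thm}[Harnack inequality and H\"older continuity up to the degenerate boundary]
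\label{thm:Harnack}
Assume \eqref{eq:a0}. There are positive constants $r_1,C,\alpha$, depending only on $d,\Lambda,\nu,r_0,\lambda$, such that the following hold whenever $r\le r_1$ and $u\in\fS(F)$ on $(0,r^2)\times\sB_r(x_0)$. If $u\ge0$, then
\begin{equation}
\label{eq:Harnack}
\sup_{(r^2/4,\,r^2/2)\times\sB_{r/2}(x_0)}u\le C\Big(\inf_{(3r^2/4,\,r^2)\times\sB_{r/2}(x_0)}u+r^2F\Big).
\end{equation}
If $u$ is bounded, then for $0<s\le r$,
\begin{equation}
\label{eq:Holder}
\osc_{Q_s(r^2,x_0)}u\le C(s/r)^\alpha\Big(\osc_{Q_r(r^2,x_0)}u+r^2F\Big).
\end{equation}
\end{thm}

The hypothesis $\nu>0$ cannot be dropped, as the solution $u=x$ of $xu''=0$ shows. Neither can (N), as the solution $x^{1-b_0}$ in \S\ref{subsec:motivation} shows.

\subsection{Applications to maximum and comparison principles}
The first application identifies exactly when no boundary condition is needed. It allows tangential diffusion on $\partial_0\sO$, and assumes neither ellipticity nor strict inwardness.

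\begin{thm}[Characterization of the weak maximum principle]
\label{thm:WMP}
Let $a:K\to\sS^+(d)$ be Lipschitz, and let $b$ and $c>0$ be continuous on $K$. The following are equivalent.
\begin{enumerate}
\item The pair $(a(y),b(y))$ is $0$-inward at every $y\in\partial_0\sO$.
\item Whenever $\underline\sU\subset\underline\sO$ is relatively open and $u\in W^{2,d}_{\rm loc}(\sU)\cap C(\bar\sU)$ is locally Lipschitz on $\underline\sU$, with $Au\le0$ a.e. on $\sU$ and $u\le0$ on $\partial_1\sU$, we have $u\le0$.
\end{enumerate}
If {\rm(1)} holds, then {\rm(2)} remains true with $a$ replaced by any measurable $a'$ with $0\le a'\le a$.
\end{thm}

The second application concerns the cone $\sS^+(n)$, with $\langle\xi,x\rangle=\tr(\xi x)$. Fix a real number $k>n-1$. For $\sigma\in\sS^+(n)$, the \emph{Wishart operator} \cite{Bru} is the second-order operator $G^\sigma$ determined by
\begin{equation}
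\label{eq:Wishart}
G^\sigma e^{\langle\xi,x\rangle}=\big(2\tr(x\xi\sigma\xi)+k\tr(\sigma\xi)\big)e^{\langle\xi,x\rangle}\quad\text{for all symmetric }\xi .
\end{equation}
It is linear in $\sigma$, so $G^\sigma u=\langle\sigma,\sW u\rangle$ for a symmetric matrix $\sW u$. For $n=1$, we have $\sW u=2xu''+ku'$. The Bellman equation for a Wishart process with controlled or uncertain covariance is
\begin{equation}
\label{eq:Bellman}
u-\sup_\theta\big(\langle\sigma^\theta,\sW u\rangle+f^\theta\big)=0\quad\text{on }\sS^+(n).
\end{equation}

\begin{thm}[Evans--Krylov theorem and comparison principle on the matrix cone]
\label{thm:EK}
Let $k>n-1$ and $\lambda I\le\sigma^\theta\le\Lambda I$. Let $f^\theta\in C^2(\sS^+(n))$, with $f^\theta$, $Df^\theta$ and $\sW f^\theta$ bounded uniformly in $\theta$. Then \eqref{eq:Bellman} has a bounded continuous viscosity solution $u$ on the closed cone. It is $C^2$ in the interior, and $\sW u$ is bounded and extends to a locally H\"older continuous function on the closed cone. Every bounded upper semicontinuous viscosity subsolution on the closed cone lies below $u$, and every bounded lower semicontinuous supersolution lies above $u$.
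\end{thm}

The range of $k$ includes $n-1<k<n+1$, where the diffusion reaches the boundary.

\subsection{Comparison with earlier work}
Daskalopoulos and Lee \cite{DL} proved a weighted ABP estimate and a Harnack inequality for a class of degenerate operators with measurable coefficients on a half-plane. The idea that an inward drift improves the ABP weight by a power of the distance goes back to them. Other results for degeneracy along one smooth hypersurface appear in \cite{HH,Lieberman}.

The closest result on a non-smooth domain is due to Zhang and Du \cite{ZD}. They proved a Krylov--Safonov H\"older estimate on the orthant for diffusion matrices $\sqrt{x_ix_j}\,a^{ij}(x)$, quantifying a continuity theorem of Athreya, Barlow, Bass and Perkins \cite{ABBP}. Both papers first move the process away from the boundary and then apply the interior theory, and we follow that order. Their first step applies a one-dimensional estimate to each coordinate, and so depends on the product structure. The H\"older estimate for the differential equation in \cite[Corollary 1.2]{ZD} is the orthant case of \eqref{eq:Holder}.

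Harnack inequalities based on a divergence structure are known on half-spaces \cite{FP,Koch} and on manifolds with corners \cite{EM,EP}. They do not apply to non-divergence operators with measurable coefficients. We know of no earlier barrier, ABP estimate or Harnack inequality of the present kind on a general convex domain, or on $\sS^+(n)$ for $n\ge2$, and of no Evans--Krylov theorem on that cone.

\subsection{Outline and mathematical highlights}
Section \ref{sec:barrier} proves Theorem \ref{thm:barrier}. We mollify $\rho$ at scale $\eps$. The resulting commutator has order one, and could overwhelm a small drift. The key observation is that its harmful part is small unless $S$ has an eigenvalue comparable to $\eps$. At a given point this happens for a bounded number of dyadic scales, so a slowly weighted sum over all scales is a barrier.

Section \ref{sec:maximum} proves the maximum principles. The factor $\rho^\beta$ arises by averaging the classical contact argument for $u+q\Psi$ over $q$. Section \ref{sec:Harnack} proves Theorem \ref{thm:Harnack}, and Section \ref{sec:EK} proves Theorem \ref{thm:EK}. The appendices contain examples and a sharpness result.

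\subsection{Notation and conventions}
Euclidean balls are written $B_r(x)$, or $B_r$ when $x=0$, and $|S|$ is the operator norm. The space $W^{2,d+1}_{\rm loc}(\sQ)$ is the parabolic Sobolev space, with one derivative in $t$. The supremum of $u^+$ over the empty set is zero. Viscosity solutions on a set containing boundary points are defined by testing at all local extrema relative to that set \cite{CIL}. In Sections \ref{sec:barrier}--\ref{sec:Harnack}, constants depend only on $d,\Lambda,\nu,r_0$, and in Section \ref{sec:Harnack} also on $\lambda$, unless indicated.

\section{Construction of the barrier}
\label{sec:barrier}
We compare nearby non-negative matrices in \S\ref{subsec:matrix}, treat a single scale in \S\ref{subsec:one_scale}, and sum over scales in \S\ref{subsec:sum}. Condition (N) is discussed in \S\ref{subsec:natural}.

\subsection{A one-sided perturbation inequality}
\label{subsec:matrix}

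\begin{lem}[Perturbation across a spectral gap]
\label{lem:matrix}
Let $S,S'\in\sS^+(d)$ with $|S-S'|\le h$, and let $0<\eta<1/4$. If $S$ has no eigenvalue in $(\eta h,h/\eta^2)$, then
$$
S'\ge(1-2\eta)S-2\eta hI .
$$
\end{lem}

\begin{proof}
Write $\xi=\xi_1+\xi_2$, where $\xi_1$ is the projection onto the eigenspaces of $S$ with eigenvalues at least $h/\eta^2$. Then $\langle S\xi_1,\xi_2\rangle=0$ and $h|\xi_1|^2\le\eta^2\langle S\xi_1,\xi_1\rangle$. Since $\langle S'\xi_2,\xi_2\rangle\ge0$,
\begin{align*}
\langle S'\xi,\xi\rangle&\ge\langle S\xi_1,\xi_1\rangle-h|\xi_1|^2-2h|\xi_1||\xi_2|\\
&\ge\langle S\xi_1,\xi_1\rangle-2\eta^{-1}h|\xi_1|^2-\eta h|\xi_2|^2
\ge(1-2\eta)\langle S\xi_1,\xi_1\rangle-\eta h|\xi|^2 .
\end{align*}
Finally, $\langle S\xi_1,\xi_1\rangle\ge\langle S\xi,\xi\rangle-\eta h|\xi|^2$.
\end{proof}

\subsection{Mollification at one scale}
\label{subsec:one_scale}
Let $\rho_\eps$ be the convolution of $\rho$ with a standard even mollifier supported in $B_{\eps/\Lambda}$. It is smooth and concave, and
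\begin{equation}
\label{eq:mollify}
\rho-\eps\le\rho_\eps\le\rho,\qquad |\Delta\rho_\eps|\le C(d,\Lambda)/\eps .
\end{equation}

\begin{lem}[The mollified distance at good and bad scales]
\label{lem:one_scale}
There are $\eta\in(0,1/4)$ and $C$, depending only on $d,\Lambda,\nu$, with the following property. Let
$$
\eps\le\eps_0:=\min\{\eta/5,\ r_0/(7\Lambda)\},\qquad h:=7\Lambda^2\eps .
$$
Let $x\in K$ with $\rho(x)\le3\eps$, and let $(a,b)\in\sP(x)$, with $S$ as in Definition \ref{defn:admissible}. Then, at $x$,
\begin{equation}
\label{eq:all_scales}
-\langle x,D\rho_\eps\rangle\ge\tfrac12,\qquad \langle aD\rho_\eps,D\rho_\eps\rangle\le C\eps,\qquad G_{a,b}\rho_\eps\ge-C .
\end{equation}
If $S$ has no eigenvalue in $(\eta h,h/\eta^2)$, then
\begin{equation}
\label{eq:good_scale}
G_{a,b}\rho_\eps(x)\ge\nu_1:=\nu/(4\Lambda).
\end{equation}
\end{lem}

\begin{proof}
We require $\eta\le\nu/(6\Lambda)$, and fix $\eta$ at the end. Let $w\in B_{2\eps/\Lambda}(x)$ and $y=\pi(w)$. Then $|\rho(w)|\le5\eps$ and $|y-w|\le5\Lambda\eps$, so $|y-x|\le7\Lambda\eps\le r_0$ and $|S_y-S|\le h$.

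Suppose that $\varphi\in C^2$ touches $\rho$ from above at $w$, and put $p=D\varphi(w)$ and $X=D^2\varphi(w)$. By the homogeneity of $\gamma$, the function
$$
\tilde\varphi(z):=\frac{\varphi(\gamma(w)z)-\varphi(w)}{\gamma(w)}
$$
touches $\rho$ from above at $y$. Hence $\langle p,y\rangle=-1$ and $1/\Lambda\le|p|\le\Lambda$. Moreover, $\tilde\varphi$ has the local minimum value $0$ on $K$ at $y$. So does $\tilde\varphi-M\tilde\varphi^2$, for every $M>0$. Inwardness therefore gives
\begin{equation}
\label{eq:jet}
\gamma(w)\tr(S_yX)+\langle b,p\rangle\ge\nu|p|,\qquad\langle S_yp,p\rangle=0 .
\end{equation}
At a point $w$ of differentiability we may take $\varphi$ affine. Then $\langle ap,p\rangle\le\langle Sp,p\rangle\le\Lambda^2h$, and $-\langle x,p\rangle=\gamma(w)+\langle w-x,p\rangle\ge1-7\eps$. Averaging in $w$ and using Jensen's inequality gives the first two bounds in \eqref{eq:all_scales}.

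Let $\theta=2\eta$ if $S$ has the spectral gap, and $\theta=1$ otherwise. In both cases $S_y\ge(1-2\eta)a-\theta hI$, by Lemma \ref{lem:matrix} or trivially. Put $\mu=(1-2\eta)\gamma(w)\in[1-3\eta,1]$. If $X\le0$, then \eqref{eq:jet} yields
$$
\mu\big(\tr(aX)+\langle b,p\rangle\big)\ge(\nu-3\eta\Lambda)|p|+\gamma(w)\theta h\tr X,
$$
and so
\begin{equation}
\label{eq:frozen}
\tr(aX)+\langle b,p\rangle\ge\frac{\nu}{2\Lambda}+2\theta h\tr X .
\end{equation}
The coefficients in this inequality do not depend on $w$.

The sup-convolution $\rho^\tau(z)=\sup_w\{\rho(w)-|z-w|^2/(2\tau)\}$ is concave and $C^{1,1}$. At almost every $z$, its first and second derivatives are those of a $C^2$ function touching $\rho$ from above at some $w$ with $|w-z|\le\Lambda\tau$ \cite[Lemma A.5]{CIL}. For small $\tau$, they therefore obey \eqref{eq:frozen} a.e. on $B_{\eps/\Lambda}(x)$. We mollify, let $\tau\downarrow0$, and use \eqref{eq:mollify} to obtain
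$$
G_{a,b}\rho_\eps(x)\ge\frac\nu{2\Lambda}+2\theta h\Delta\rho_\eps(x)\ge\frac\nu{2\Lambda}-C_1\theta,\qquad C_1=C_1(d,\Lambda).
$$
It remains to choose $\eta$ with $2C_1\eta\le\nu_1$.
\end{proof}

\subsection{Summation over scales}
\label{subsec:sum}
Fix a smooth concave function $H$ on $\RR$ with $H'=1$ on $(-\infty,1]$ and $H=0$ on $[2,\infty)$. For integers $0\le j\le N$, set
$$
\eps_i:=2^{-i}\eps_0,\qquad\psi_i:=\eps_iH(\rho_{\eps_i}/\eps_i),\qquad\Psi_{j,N}:=\sum_{i=j}^N\eps_i^{-\beta}\psi_i .
$$
Each $\psi_i$ is smooth and concave. By \eqref{eq:mollify}, it vanishes where $\rho\ge3\eps_i$, and $-3\eps_i\le\psi_i\le0$ on $K$. For $\beta<1/2$, the sums therefore converge uniformly on $K$ as $N\to\infty$. The limits $\Psi_j$ are concave and smooth on $\Int K$, and
\begin{equation}
\label{eq:size}
-11\eps_j^{1-\beta}\le\Psi_j\le0\quad\text{on }K.
\end{equation}

\begin{lem}[The barrier between two scales]
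\label{lem:sum}
There are $\beta\in(0,1/2)$ and $C$, depending only on $d,\Lambda,\nu$, such that for all $x\in K$ and $(a,b)\in\sP(x)$,
\begin{equation}
\label{eq:sum}
G_{a,b}\Psi_{j,N}(x)\ge\max\{\rho(x),\eps_N\}^{-\beta}-C\eps_j^{-\beta}.
\end{equation}
\end{lem}

\begin{proof}
If $\rho(x)>3\eps_j$, the left side vanishes and any $C\ge1$ works. Otherwise, let $m$ be the largest $i\le N$ with $\rho(x)\le3\eps_i$. Then $\eps_m\le\max\{\rho(x),\eps_N\}$, and the terms with $m<i\le N$ vanish near $x$. For $j\le i\le m$, \eqref{eq:all_scales} gives
$$
G_{a,b}\psi_i(x)=H'\,G_{a,b}\rho_{\eps_i}+\eps_i^{-1}H''\,\langle aD\rho_{\eps_i},D\rho_{\eps_i}\rangle\ge-C_0 .
$$
If $i\le m-2$, then $\rho(x)<\eps_i$, so $\psi_i-\rho_{\eps_i}$ is constant near $x$. The matrix $S$ does not depend on $i$, and each of its $d$ eigenvalues violates the gap condition for at most $1+3\log_2(1/\eta)$ indices. By \eqref{eq:good_scale}, we thus have $G_{a,b}\psi_i(x)\ge\nu_1$ for all $i\in[j,m]$ with at most
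$$
N_0:=2+d\big(1+3\log_2(1/\eta)\big)
$$
exceptions. Consequently,
$$
G_{a,b}\Psi_{j,N}(x)\ge\nu_1\,\frac{\eps_m^{-\beta}-\eps_j^{-\beta}}{2^\beta-1}-N_0(C_0+\nu_1)\,\eps_m^{-\beta}.
$$
Choose $\beta$ so small that $\nu_1/(2^\beta-1)\ge1+N_0(C_0+\nu_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Take $\Psi=\Psi_0$. The sum is locally finite on $\Int K$, so \eqref{eq:barrier} follows from \eqref{eq:sum}. By \eqref{eq:all_scales}, $-\langle x,D\psi_i(x)\rangle\ge0$ for every $i$. If $0<\rho(x)\le\eps_0$, the index $i$ with $\rho(x)\le\eps_i<2\rho(x)$ contributes at least $\frac12\eps_i^{-\beta}$ to $-\langle x,D\Psi(x)\rangle$. This proves \eqref{eq:slope}.
\end{proof}

\subsection{The natural boundary condition}
\label{subsec:natural}

\begin{lem}[Sufficient conditions for (N)]
\label{lem:natural}
An upper semicontinuous function $u$ obeys {\rm(N)} in either of the following cases.
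\begin{enumerate}
\item It is locally H\"older continuous in $x\in\underline\sO$, with exponent greater than $1-\beta$.
\item There is a locally bounded function $F$ such that, whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at a point with $x\in\underline\sO$, we have $\varphi_t-G_{a,b}\varphi\le F$ there for some $(a,b)\in\sP(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $u+q\Psi-\varphi$ has a local maximum at $(t,y)$ with $y\in\partial_0\sO$. Integration of \eqref{eq:slope} gives $\Psi((1-s)y)-\Psi(y)\ge s^{1-\beta}/4$ for small $s>0$, which excludes case (1).

In case (2), we may assume that the maximum is strict. Then $u-(\varphi-q\Psi_{0,N})$ has local maxima at points $(t_N,x_N)\to(t,y)$. At these points $qG_{a,b}\Psi_{0,N}\le F-\varphi_t+G_{a,b}\varphi$ for some $(a,b)\in\sP(x_N)$. The right side is bounded, whereas the left side tends to $+\infty$ by \eqref{eq:sum}.
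\end{proof}

\section{Maximum principles}
\label{sec:maximum}
We prove the elliptic estimate first, then its parabolic counterpart, and finally Theorem \ref{thm:WMP}.

\subsection{The elliptic ABP estimate}

\begin{proof}[Proof of Theorem \ref{thm:ABP}]
Since $c\ge0$, we may subtract $\sup_{\partial_1\sO}u^+$ and assume that $u\le0$ on $\partial_1\sO$ and $\sup u>0$.

\setcounter{step}{0}
\begin{step}[Moving the contact points into the interior]
Let $C_2=2C_*+\Lambda$. For $m>0$, $|\xi|\le m$ and $q\in[m,2m]$, put
$$
z=z_{\xi,q}:=q\Psi-\langle\xi,x\rangle-\Lambda m-C_2m\Phi .
$$
The first three terms have a non-positive sum. By \eqref{eq:barrier} and $c\ge0$,
\begin{equation}
\label{eq:z}
-C_3(1+R)m\le z\le0,\qquad Az\le-m\rho^{-\beta}.
\end{equation}
Choose $m$ so that $\sup u=2C_3(1+R)m$. Each $u+z$ then has a positive maximum on $\bar\sO$. It is not attained on $\partial_1\sO$, nor, by (N), on $\partial_0\sO$. The set $\Gamma$ of all maximum points, as $(\xi,q)$ varies, is therefore a compact subset of $\sO$. Fix an open set $\sO'$ with $\Gamma\subset\sO'\Subset\sO$. We claim that
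\begin{equation}
\label{eq:contact}
m^d\le C\int_{\sO'}\big((f-m\rho^{-\beta})^+\big)^d\,\frac{\rho^\beta}{\det a}\,dx .
\end{equation}
Where $f>m\rho^{-\beta}$, we have $f^d\le f^p(\rho^\beta/m)^{p-d}$. Hence \eqref{eq:contact} implies \eqref{eq:ABP}.
\end{step}

\begin{step}[Averaging the area formula]
Suppose first that $u$ is smooth on $\sO'$, and let $v_q=u+z_{0,q}$. At a maximum point of $u+z_{\xi,q}$ we have $Dv_q=\xi$ and $D^2v_q\le0$. Outside a fixed null set, \eqref{eq:z} also gives $-\tr(aD^2v_q)\le f-m\rho^{-\beta}$ there, and hence
$$
|\det D^2v_q|\le J:=\frac{((f-m\rho^{-\beta})^+)^d}{d^d\det a}.
$$
For each $q$, the area formula yields
$$
|B_m|\le\int_{\sO'}J\,\mathbf 1_{\{|Dv_q|\le m\}}\,dx .
$$
For fixed $x$, the map $q\mapsto Dv_q(x)$ is affine with derivative $D\Psi(x)$. By \eqref{eq:slope}, the set of $q\in[m,2m]$ with $|Dv_q(x)|\le m$ thus has length at most
$$
\min\{m,\ 2m/|D\Psi(x)|\}\le Cm\rho(x)^\beta .
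$$
Integration in $q$ gives \eqref{eq:contact}.
\end{step}

\begin{step}[Approximation]
In the Sobolev case, choose $u_j\in C(\bar\sO)$, smooth near $\bar\sO'$, that converge to $u$ uniformly and in $W^{2,d}(\sO')$. For large $j$, all maxima of all the functions $u_j+z$ are positive and are attained in $\sO'$. Step 2 applies with $Au_j$ in place of $f$. Since $Au_j\to Au\le f$ in $L^d(\sO')$, we obtain \eqref{eq:contact}.

In the viscosity case, (N) holds by Lemma \ref{lem:natural}. Let $u_j(x)=\max_{y\in\bar\sO}\{u(y)-j|x-y|^2\}$. The maximum points of $u_j+z$ again lie in $\sO'$ for large $j$. By semiconvexity, the gradient of $u_j+z_{0,q}$ exists and is Lipschitz on the set of maximum points with this $q$, so the area formula applies. At almost every such point $x$, the derivatives of $u_j$ form a second-order superjet of $u$ at a point $x_j$, with $u(x_j)\ge u_j(x)$ and $j|x_j-x|^2\le\sup u$ \cite[Lemma A.5]{CIL}. Adding \eqref{eq:z} to the subsolution inequality at $x_j$, we find $\theta$ such that
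$$
-\tr\big(a^\theta(x_j)D^2(u_j+z)(x)\big)\le f(x)-m\rho(x)^{-\beta}+o(1),
$$
uniformly as $j\to\infty$. Step 2 now gives \eqref{eq:contact} in the limit.\qedhere
\end{step}
\end{proof}

\subsection{The parabolic ABP estimate}

\begin{proof}[Proof of Theorem \ref{thm:ABP_parabolic}]
We use the contact map of Tso \cite{Tso}. Assume that $u\le0$ on $\partial_1\sQ$ and $u(t',x')>0$ at a point of $\sQ$. For $|\xi|\le m$ and $q,l\in[m,2m]$, put
$$
v_q:=u+q\Psi-\Lambda m-C_2mt,\qquad w:=v_q-\langle\xi,x\rangle-l .
$$
Then $u-C_4(1+T)m\le w\le u-m$ and $Lw\le f-m\rho^{-\beta}$. Choose $m$ with $u(t',x')=2C_4(1+T)m$. For each $(\xi,q,l)$ there is a point $(t,x)$ with $t\le t'$ such that $w(t,x)=0$ and $w\le0$ on $[0,t]\times\bar\sO$. By (N) and the inequality on $\partial_1\sQ$, the set of all such points is compact in $\sQ$. As in Step 3 above, we may therefore assume that $u$ is smooth near this set.

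At these points, $\partial_tv_q\ge0$, $D^2v_q\le0$ and $\partial_tv_q-\tr(aD^2v_q)\le f-m\rho^{-\beta}$. The map
$$
(t,x)\mapsto\big(Dv_q,\ v_q-\langle x,Dv_q\rangle\big)
$$
takes the value $(\xi,l)$ there, and its Jacobian is $|\partial_tv_q\det D^2v_q|$. Hence, for each $q$,
$$
m|B_m|\le\int_\sQ\frac{((f-m\rho^{-\beta})^+)^{d+1}}{(d+1)^{d+1}\det a}\,\mathbf 1_{\{|Dv_q|\le m\}}\,dx\,dt .
$$
Averaging in $q$ replaces the indicator by $C\rho^\beta$, as before. To conclude, we use $f^{d+1}\le f^p(\rho^\beta/m)^{p-d-1}$ where $f>m\rho^{-\beta}$.
\end{proof}

\subsection{The weak maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:WMP}]
If (1) fails, some $\varphi$ has a local minimum on $K$ at a point $y\in\partial_0\sO$, with $G_{a,b}\varphi(y)<0$. For small $s$, the function $u=s^4+\varphi(y)-\varphi-|x-y|^4$ violates (2) on $K\cap B_s(y)$.

Assume (1), let $0\le a'\le a$, and suppose that $M:=\max u>0$. Let $Z\subset\underline\sU$ be a compact relative neighborhood of $\{u=M\}$, and let $\ell$ be the Lipschitz constant of $u$ on $Z$. For $0<\delta<1$, put $b_\delta(x)=b(x)-\delta x$. Every inward unit normal at $y\in\partial K$ obeys $-\langle y,\vec n\rangle\ge1/\Lambda$. By continuity, $(a(y),b_\delta(x))$ is therefore $\delta/(2\Lambda)$-inward at $y$ whenever $x\in Z$ and $|x-y|$ is small enough. Taking $S=a(x)$ and $S_y=a(y)$, we see that $(a',b_\delta)$ is admissible on $Z$, with constants depending on $\delta$. Let $\Psi$ be the corresponding barrier.

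For small $q>0$, the function $u+q\Psi$ attains its maximum at a point $x_q$ in the relative interior of $Z$, and $u(x_q)\to M$. By Lemma \ref{lem:natural}(1), $x_q\in\sU$. In particular, $q|D\Psi(x_q)|\le\ell$. By the Bony--Lions principle \cite{Lions}, for every $\eps>0$ we have $|D(u+q\Psi)|\le\eps$ and $D^2(u+q\Psi)\le\eps I$ on a subset of $B_\eps(x_q)$ of positive measure. Almost everywhere on that subset,
$$
cu\le G_{a',b}u\le-qG_{a',b_\delta}\Psi-\delta q\langle x,D\Psi\rangle+C\eps .
$$
Thus $c(x_q)u(x_q)\le qC_*+\delta\Lambda\ell$. Letting $q\downarrow0$ and then $\delta\downarrow0$ contradicts $M>0$.
\end{proof}

\section{The Harnack inequality}
\label{sec:Harnack}
We describe the sets $\sB_r(x)$ in \S\ref{subsec:geometry}, show in \S\ref{subsec:layer} that a thin boundary layer has little influence, and prove Theorem \ref{thm:Harnack} in \S\ref{subsec:proof_Harnack}. All radii are at most a constant multiple of $r_1$, and all base points lie within $Cr_1$ of $x_0$. We take $r_1$ so small that these points lie in $B_{r_0/2}(x_0)$, and that $r_1^2\le\eps_0$.

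\subsection{Geometry of the intrinsic balls}
\label{subsec:geometry}

\begin{lem}[Inscribed ellipsoids and slow variation]
\label{lem:geometry}
There are $\kappa\in(0,1)$ and $C$ such that the following hold for $x\in K$.
\begin{enumerate}
\item If $\rho(x)\ge r^2$, then $x+\kappa E_r(x)\subset K$.
\item If $y\in\bar\sB_r(x)$, then $C^{-1}g_r(x)\le g_r(y)\le Cg_r(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in K\cap B_{r_0/2}(x_0)$ and a supergradient $p$ of $\rho$ at $z$, we have
\begin{equation}
\label{eq:tangent}
\langle a_0(z)p,p\rangle\le C\rho(z).
\end{equation}
This is clear if $\rho(z)\ge r_0/(2\Lambda)$. Otherwise it follows from \eqref{eq:a0} and the Lipschitz bound, since $p$ is normal to $K$ at $\pi(z)$ and $|z-\pi(z)|\le\Lambda\rho(z)$.

To prove (1), let $v\in g_r(x)^{1/2}B_1$. Since $r^2I\le a_0(x)/\lambda$, we have $v\otimes v\le Ca_0(x)$. Suppose that the ray $z(s)=x+sv$ meets $\partial K$ at $s=s_*\le r$. The concavity in \eqref{eq:a0} gives
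$$
a_0(z(s))\ge(1-s/s_*)a_0(x)-Cs_*^2I,\qquad0\le s\le s_* .
$$
By \eqref{eq:tangent}, $(1-s/s_*)\langle p,v\rangle^2\le C(\rho(z(s))+s_*^2)$ for each supergradient $p$ at $z(s)$. Hence
$$
\Big|\frac{d}{ds}\sqrt{\rho(z(s))+s_*^2}\Big|\le C(1-s/s_*)^{-1/2}\quad\text{for a.e. }s .
$$
Integration yields $r\le\sqrt{\rho(x)}\le Cs_*$, which proves (1).

To prove (2), let $R=Nr$, $x'=(1-R^2)x$ and $y'=(1-R^2)y$. Then $\rho(x')\ge R^2$. As $a_0$ is Lipschitz, $g_R(x')$ is comparable to $g_R(x)$, and $g_R(y')$ to $g_R(y)$, with constants independent of $N\ge1$. Thus $y'-x'\in CN^{-1}E_R(x')$. Fix $N\geq2C/\kappa$. By (1), both $2x'-y'$ and $2y'-x'$ lie in $K$. Concavity at the midpoints $x'$ and $y'$ gives
$$
a_0(x')\ge\tfrac12a_0(y')-Cr^2I,\qquad a_0(y')\ge\tfrac12a_0(x')-Cr^2I .
$$
So $g_R(x)$ and $g_R(y)$ are comparable, and $g_r\le g_R\le N^2g_r$.
\end{proof}

We use the normalized coordinates $t/r^2$ and
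$$
\Theta(y)=\Theta_{x,r}(y):=r^{-1}g_r(x)^{-1/2}(y-x).
$$
In these coordinates, $F$ becomes $r^2F$, and $(a,b)\in\sE(y)$ becomes
$$
\tilde a=g_r(x)^{-1/2}a\,g_r(x)^{-1/2},\qquad\tilde b=r\,g_r(x)^{-1/2}b .
$$
By Lemma \ref{lem:geometry}(2) and $a_0\ge\lambda\rho I$, for $y\in\bar\sB_r(x)$ we have
\begin{equation}
\label{eq:normalized}
C^{-1}\min\{1,\rho(y)/r^2\}\,I\le\tilde a\le CI,\qquad|\tilde b|\le\Lambda .
\end{equation}

We shall use the interior Krylov--Safonov theorem in its viscosity form \cite{KST,KS,Wang}. Suppose $u\ge0$ obeys the two extremal inequalities for uniformly parabolic operators with bounded drift in $(0,1)\times B_1$, with source bounded by $F$. Then the supremum of $u$ on a compact subcylinder is at most a constant times the sum of $F$ and its infimum on a strictly later one.

\begin{lem}[Harnack chains away from the boundary]
\label{lem:chain}
Let $0<\eta\le1/4$, and let $0\le u\in\fS(F)$ on $Q_r(t_0,x)$. Suppose that $\rho(y_i)\ge\eta r^2$ and $|\Theta(y_i)|\le1-\eta$ for $i=1,2$, and that
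$$
t_0-(1-\eta)r^2\le t_1\le t_2-\eta r^2,\qquad t_2<t_0 .
$$
Then $u(t_1,y_1)\le C_\eta\big(u(t_2,y_2)+r^2F\big)$.
\end{lem}

\begin{proof}
Every $y$ on the segment $[y_1,y_2]$ obeys the same two conditions as its endpoints. Lemma \ref{lem:geometry}(1), with radius $\sqrt\eta\,r$, gives $y+\kappa\eta E_r(y)\subset K$. By concavity, $\rho\ge\eta r^2/2$ on $y+\frac12\kappa\eta E_r(y)$. By Lemma \ref{lem:geometry}(2) and \eqref{eq:normalized}, the normalized operators are thus uniformly parabolic on a tube of radius $\eta/C$ about the segment, with constants depending on $\eta$. A bounded number of applications of the interior theorem along this tube proves the claim.
\end{proof}

\subsection{The boundary layer}
\label{subsec:layer}

\begin{lem}[A thin boundary layer has little influence]
\label{lem:layer}
For each $\delta\in(0,1)$ there is $\eta_\delta>0$ with the following property. Let $u\in\fS^-(F)$ on a relative neighborhood of $\bar Q_r(t_0,x)$, and put
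$$
M:=\max_{\bar Q_r(t_0,x)}u,\qquad m:=\max_{\bar Q_r(t_0,x)\cap\{\rho\ge\eta_\delta r^2\}}u .
$$
Then $u(t_0,x)\le\delta M+(1-\delta)m+r^2F$.
\end{lem}

\begin{proof}
We take $\eta=\eta_\delta\le1/(2\Lambda)$. The set defining $m$ is then non-empty, as it contains $(t_0,(1-\eta r^2)x)$. Choose $j$ with $\eps_j\le r^2<2\eps_j$, and let $\chi=\Psi_j/(11\eps_j^{1-\beta})$. By \eqref{eq:size} and \eqref{eq:sum},
$$
-1\le\chi\le0,\qquad r^2G_{a,b}\chi(y)\ge C^{-1}\big(\rho(y)/r^2\big)^{-\beta}-C
$$
for $y\in\Int K$ and $(a,b)\in\sE(y)$. For $M'>M-m$, set
$$
\varphi(t,y):=m+F(t-t_0+r^2)+M'\Big(|\Theta(y)|^2+\frac{t_0-t}{r^2}-\delta\chi(y)\Big).
$$
We have $u\le\varphi$ where $t=t_0-r^2$, where $|\Theta|=1$, and where $\rho\ge\eta r^2$.

Suppose that $u-\varphi$ has a positive maximum on $\bar Q_r(t_0,x)$. Since $\Psi-\Psi_j$ is smooth, (N) shows that it is attained where $0<\rho<\eta r^2$. Near that point, \eqref{eq:normalized} gives
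$$
\varphi_t-G_{a,b}\varphi\ge F+M'r^{-2}\big(C^{-1}\delta\eta^{-\beta}-C\big)\quad\text{for all }(a,b)\in\sE(y).
$$
For small $\eta$ this contradicts $u\in\fS^-(F)$. Hence $u(t_0,x)\le\varphi(t_0,x)\le m+r^2F+\delta M'$. Now let $M'\downarrow M-m$.
\end{proof}

\subsection{Proof of the Harnack inequality}
\label{subsec:proof_Harnack}
The upper bound below is patterned on the Carleson estimate for positive solutions \cite{CFMS}. Lemma \ref{lem:layer} takes the place of vanishing boundary values.

\begin{proof}[Proof of Theorem \ref{thm:Harnack}]
Let $D_\theta=\{y\in K:|\Theta_{x_0,r}(y)|\le\theta\}$, so that $\sB_{r/2}(x_0)\subset D_{1/2}$. Since $g_s\le g_r$ for $s\le r$, Lemma \ref{lem:geometry}(2) gives
\begin{equation}
\label{eq:engulf}
\bar\sB_s(y)\subset D_{\theta+Cs/r}\quad\text{for }y\in D_\theta,\ \theta<1,\ s\le r .
\end{equation}
The point $x_*=(1-r^2/(2\Lambda))x_0$ lies in $D_{1/2}$, and $\rho(x_*)\ge r^2/(2\Lambda)$. Assume $u\ge0$, and put
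$$
U:=u(5r^2/8,x_*)+r^2F .
$$

\setcounter{step}{0}
\begin{step}[Lower bound at later times]
Let $(t,y)\in(3r^2/4,r^2)\times D_{1/2}$. Let $s$ be a small fixed multiple of $r$, such that $\bar Q_s(t,y)\subset(11r^2/16,r^2)\times D_{3/4}$. Lemma \ref{lem:layer}, applied to $-u$ with $\delta=1/2$, yields
$$
\min_{\bar Q_s(t,y)\cap\{\rho\ge\eta_{1/2}s^2\}}u\le2\big(u(t,y)+s^2F\big).
$$
Lemma \ref{lem:chain} joins $(5r^2/8,x_*)$ to a point where this minimum is attained. Hence $U\le C(u(t,y)+r^2F)$.
\end{step}

\begin{step}[A polynomial bound at earlier times]
We claim that, for a constant $\ell$,
\begin{equation}
\label{eq:polynomial}
u(t,y)\le C\max\{1,r^2/\rho(y)\}^\ell\,U\quad\text{on }[r^2/8,r^2/2]\times(D_{3/4}\cap\Int K).
\end{equation}
Let $\eta'>0$ be a small constant. If $\rho(y)\ge\eta'r^2$, apply Lemma \ref{lem:chain}. Otherwise, define
$$
y_i=(1-2^i\rho(y))\pi(y),\qquad s_i^2=2\Lambda\rho(y_i),\qquad t_0=t,\qquad t_{i+1}=t_i+s_i^2/4 .
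$$
Here $\rho(y_i)=2^i\rho(y)$, and we stop at the first index $N$ with $\rho(y_N)\ge\eta'r^2$. Since $|y_{i+1}-y_i|\le s_i^2/2$, Lemma \ref{lem:chain} applies in $Q_{s_i}(t_i+s_i^2/2,y_i)$ with $\eta=1/(2\Lambda)$. It gives
$$
u(t_i,y_i)+r^2F\le C\big(u(t_{i+1},y_{i+1})+r^2F\big).
$$
We have $\sum_{i<N}s_i^2\le C\eta'r^2$. By \eqref{eq:engulf}, all these cylinders therefore lie in $(0,9r^2/16)\times D_{7/8}$ if $\eta'$ is small. One more application of Lemma \ref{lem:chain} gives $u(t_N,y_N)\le CU$. As $2^N\le r^2/\rho(y)$, the claim follows.
\end{step}

\begin{step}[Upper bound up to the boundary]
For $j\ge0$, let
$$
Z_j:=\big[(1+2^{-j})r^2/8,\ r^2/2\big]\times D_{(3-2^{-j})/4},\qquad M_j:=\max_{Z_j}u .
$$
The sequence $M_j$ is bounded, because $u$ is continuous. By \eqref{eq:engulf}, there is a constant $\kappa'>0$ such that $\bar Q_s(t,y)\subset Z_{j+1}$ whenever $(t,y)\in Z_j$ and $s=\kappa'2^{-j}r$. Lemma \ref{lem:layer} and \eqref{eq:polynomial} give
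$$
M_j\le\delta M_{j+1}+C_\delta4^{\ell j}U .
$$
Take $\delta=4^{-\ell}/2$ and iterate to obtain $M_0\le CU$. Together with Step 1, this proves \eqref{eq:Harnack}.
\end{step}

Finally, let $u$ be bounded, and let $\omega(s)$ be its oscillation on $Q_s(r^2,x_0)$. We apply \eqref{eq:Harnack} in that cylinder to $\sup u-u$ and to $u-\inf u$, and add. This gives $\omega(s)\le C(\omega(s)-\omega(s/2)+s^2F)$, and \eqref{eq:Holder} follows by iteration \cite[Lemma 8.23]{GT}.
\end{proof}

\begin{lem}[Elliptic weak Harnack inequality]
\label{lem:weak_Harnack}
There are constants $p_0,C>0$ and, for each $r\le r_1$, an open ellipsoid $W\subset\sB_r(x_0)\cap\Int K$ with the following property. If $v\ge0$ is independent of $t$ and $-v\in\fS^-(F)$ on $\sB_r(x_0)$, then
$$
\Big(\frac1{|W|}\int_Wv^{p_0}\,dx\Big)^{1/p_0}\le C\Big(\inf_{\sB_{r/2}(x_0)}v+r^2F\Big).
$$
\end{lem}

\begin{proof}
Repeat Step 1 above. Cover the segment starting at $x_*$ in the proof of Lemma \ref{lem:chain} by a bounded chain of equal normalized balls, with definite overlaps, whose doubles lie in the tube. On each ball, the interior weak Harnack inequality \cite{CC,KST} bounds the $L^{p_0}$ mean of $v$ by $C(\inf v+r^2F)$. These inequalities chain together. Take for $W$ the first ball, centered at $x_*$.
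\end{proof}

\section{Bellman equations on the matrix cone}
\label{sec:EK}
We recall the Wishart kernels and then prove Theorem \ref{thm:EK}. Translations do not preserve the equation, but the kernels commute with all the $G^\sigma$. We use them in place of second differences, much as averages of translations are used in \cite{CS}.

\subsection{Wishart kernels}
For $k>n-1$ and $\sigma\in\sS^+(n)$, there is a Markov kernel $P^\sigma$ on $\sS^+(n)$ with
$$
P^\sigma e^{-\langle\xi,\cdot\rangle}(x)=\det(I+2\sigma\xi)^{-k/2}\exp\big(-\langle x,\xi(I+2\sigma\xi)^{-1}\rangle\big),\qquad\xi\in\sS^+(n).
$$
The family $t\mapsto P^{t\sigma}$ is the transition semigroup of a diffusion with generator $G^\sigma$ \cite{Bru,CFMT}. For positive definite $\sigma$, the kernel has a Lebesgue density that is continuous in the starting point on the closed cone \cite{DDMY}. We use three consequences.
\begin{enumerate}
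\item[(W1)] By the formula, $P^\sigma P^\tau=P^{\sigma+\tau}$, and $P^\sigma(x,\cdot)$ is weakly continuous in $(\sigma,x)$.
\item[(W2)] If $\varphi\in C^2$ with $\varphi$ and $\sW\varphi$ bounded, then $P^\sigma\varphi-\varphi=\int_0^1P^{s\sigma}G^\sigma\varphi\,ds$. Hence $(P^{h\sigma}\varphi-\varphi)/h\to G^\sigma\varphi$, locally uniformly in $(\sigma,x)$. By a cutoff argument, this convergence holds near a point for every bounded continuous $\varphi$ that is $C^2$ near that point.
\item[(W3)] If $\sigma$ is positive definite, then $P^\sigma(x,\cdot)$ gives no mass to the boundary. By Scheff\'e's lemma, it is continuous in $x$ in total variation.
\end{enumerate}
By Example \ref{exmp:Wishart}, the results of Section \ref{sec:Harnack} apply to the operators $G^{\sigma^\theta}$, uniformly on bounded parts of the cone. Constants below may depend on the data and, in Step 3, on such a bounded part.

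\subsection{Existence, regularity and comparison}

\begin{proof}[Proof of Theorem \ref{thm:EK}]
We construct a solution from a discrete equation, and prove uniqueness last.

\setcounter{step}{0}
\begin{step}[Construction of a solution]
For $h>0$, the contraction principle gives a bounded continuous solution of
$$
(1+h)u_h=\sup_\theta\big(P^{h\sigma^\theta}u_h+hf^\theta\big),
$$
with $|u_h|\le C$. By (W2), $|P^\tau f^\theta-f^\theta|\le C|\tau|$. Apply $P^\tau$ to the equation and use (W1) to get
$$
(1+h)P^\tau u_h\ge\sup_\theta\big(P^{h\sigma^\theta}P^\tau u_h+hf^\theta\big)-Ch|\tau| .
$$
Thus $z=u_h-P^\tau u_h$ obeys
\begin{equation}
\label{eq:discrete}
(1+h)z\le\sup_\theta P^{h\sigma^\theta}z+Ch|\tau| ,
\end{equation}
and so $u_h\le P^\tau u_h+C|\tau|$.

For the opposite bound, fix one matrix $\sigma=\sigma^\theta$. The equation gives $P^{h\sigma}u_h\le u_h+Ch$, and hence $P^{jh\sigma}u_h\le u_h+Cjh$. Let $j$ be the least integer with $jh\ge|\tau|/\lambda$, so that $\tau'=jh\sigma-\tau\ge0$. Then $P^\tau u_h\le P^\tau P^{\tau'}u_h+C|\tau'|\le u_h+Cjh$. Altogether,
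\begin{equation}
\label{eq:two_sided}
|P^\tau u_h-u_h|\le C(|\tau|+h).
\end{equation}
For fixed $\eps>0$, the functions $P^{\eps I}u_h$ are equicontinuous by (W3). By \eqref{eq:two_sided}, a subsequence of $u_h$ therefore converges locally uniformly, as $h\downarrow0$, to a continuous function $u$ with $|P^\tau u-u|\le C|\tau|$.

The scheme is monotone and, by (W2), consistent at every point of the closed cone. The stability argument of \cite{BS} shows that $u$ is a viscosity solution of \eqref{eq:Bellman} there. Applied to \eqref{eq:discrete}, it shows that the uniformly bounded functions $(u-P^{s\tau}u)/s$, for $s>0$ and $|\tau|=1$, are viscosity subsolutions on the closed cone of
\begin{equation}
\label{eq:linearized}
-\sup_\theta G^{\sigma^\theta}w\le C .
\end{equation}
\end{step}

\begin{step}[The components of $\sW u$]
In the open cone, \eqref{eq:Bellman} is a locally uniformly elliptic Bellman equation with locally Lipschitz data. So $u$ is $C^2$ there, by the interior Evans--Krylov theory \cite{CC,Safonov}. Let $w_\tau$ be the upper relaxed limit of $(u-P^{s\tau}u)/s$ as $s\downarrow0$. It is a bounded upper semicontinuous subsolution of \eqref{eq:linearized} on the closed cone \cite[\S6]{CIL}. By (W2), it equals $-\langle\tau,\sW u\rangle$ in the interior. In particular, $\sW u$ is bounded.

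By Lemma \ref{lem:natural}, $u\in\fS(C)$ and $w_\tau\in\fS^-(C)$. In Lemma \ref{lem:layer}, let $\delta\downarrow0$ and then $r\downarrow0$. It follows that the supremum of $w_\tau$ over a relatively open set equals its supremum over the interior points of that set.
\end{step}

\begin{step}[Decay of oscillation]
We now follow the classical argument of \cite[\S17.4]{GT}. By \cite[Lemma 17.13]{GT}, there are finitely many rank-one projections $\tau_l$, spanning the symmetric matrices, such that each $\sigma^\theta$ equals $\sum_l\mu_l\tau_l$ with $C^{-1}\le\mu_l\le C$. Write $w_l=w_{\tau_l}$. Fix $x_0\in\sS^+(n)$. Let $M_l(r)$ and $m_l(r)$ be the supremum and infimum of $w_l$ over the interior of $\sB_r(x_0)$, and put
$$
\omega(r):=\sum_l\big(M_l(r)-m_l(r)\big).
$$

Let $y,z$ be interior points of $\sB_r(x_0)$. Choose $\theta$ attaining the supremum in \eqref{eq:Bellman} at $z$ to within $r$, and compare with the equation at $y$. By \eqref{eq:Holder} for $u$, where we may assume $\alpha\le1$,
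$$
\sum_l\mu_l\big(w_l(z)-w_l(y)\big)\le u(y)-u(z)+f^\theta(z)-f^\theta(y)+r\le Cr^\alpha .
$$
Isolating one term, we get
$$
w_l(z)-w_l(y)\le C\sum_i\big(M_i(r)-w_i(z)\big)+Cr^\alpha .
$$
Take the supremum over $y$, add $M_l(r)-w_l(z)$, and sum over $l$. This yields
$$
\omega(r)\le C\sum_i\big(M_i(r)-w_i(z)\big)+Cr^\alpha
$$
for every such $z$. By Step 2, Lemma \ref{lem:weak_Harnack} applies to each $M_i(r)-w_i$. Taking $L^{p_0}$ means over $z\in W$, we obtain
$$
\omega(r)\le C\sum_i\big(M_i(r)-M_i(r/2)\big)+Cr^\alpha\le C\big(\omega(r)-\omega(r/2)\big)+Cr^\alpha .
$$
Hence $\omega(r)\le Cr^{\alpha'}$ for some $\alpha'>0$. Since $E_r(x_0)\supset B_{r^2}$, the function $\sW u$ has a locally H\"older continuous extension to the closed cone. With this extension, \eqref{eq:Bellman} holds at every point.
\end{step}

\begin{step}[Smooth approximation and comparison]
Let $\zeta$ be a smooth probability density with compact support in the open cone, and define
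$$
Jg:=\int\zeta(\sigma)P^\sigma g\,d\sigma,\qquad J_\tau g:=-\int\partial_\tau\zeta(\sigma)P^\sigma g\,d\sigma .
$$
For bounded continuous $g$, (W1) gives
$$
J_\tau g=\lim_{s\downarrow0}\frac{P^{s\tau}Jg-Jg}s=\lim_{s\downarrow0}J\,\frac{P^{s\tau}g-g}s .
$$
By (W3) and dominated convergence, $J_\tau u=J\langle\tau,\sW u\rangle$.

By the Stone--Weierstrass theorem, there are uniformly bounded linear combinations $g_j$ of functions $e^{-\langle\xi,\cdot\rangle}$, with $\xi$ positive definite, that converge locally uniformly to $u$. Each $Jg_j$ is smooth up to the boundary and rapidly decreasing, and $G^\tau Jg_j=J_\tau g_j$ by (W2). Thus $Jg_j\to Ju$ and $\sW Jg_j\to J\sW u$, locally uniformly. Now shrink the support of $\zeta$ to $0$, and use the continuity of $\sW u$ from Step 3. A diagonal argument produces uniformly bounded smooth functions $v_j$ with $v_j\to u$ and $\sW v_j\to\sW u$, locally uniformly on the closed cone.

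Let $v$ be a bounded upper semicontinuous subsolution, and let $\delta>0$. The function $v-v_j-\delta\tr x$ attains its maximum at a point $x_j$, in a compact set independent of $j$. There,
$$
v(x_j)\le\sup_\theta\big(\langle\sigma^\theta,\sW v_j\rangle+f^\theta\big)(x_j)+C\delta=u(x_j)+C\delta+o(1).
$$
Therefore $v-u\le\delta\tr x+C\delta$ everywhere, and so $v\le u$. The argument for supersolutions is symmetric.\qedhere
\end{step}
\end{proof}

\appendix

\section{Examples of admissible operators}
\label{sec:examples}
In each example, $a$ and $b$ need only be measurable, $b$ is bounded, and $\Lambda$ is enlarged as necessary.

\begin{exmp}[Operators whose diffusion vanishes on the boundary]
Let $K$ be arbitrary. Suppose that $|a(x)|\le\Lambda\dist(x,\partial K)$, and that
\begin{equation}
\label{eq:inward_drift}
\langle b(x),\vec n\rangle\ge\nu\quad\text{for all inward unit normals at points of }\partial K\cap\bar B_{r_0}(x).
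\end{equation}
Then $(a(x),b(x))\in\sP(x)$, with $S=a(x)$ and $S_y=0$. This is the degeneracy studied in \cite{F}. If $a$ is comparable to $\rho I$, as for the Heston and linearized porous medium operators, then Theorem \ref{thm:Harnack} applies with $a_0=\rho I$.
\end{exmp}

\begin{exmp}[Kimura operators with arbitrary correlations]
Let $a_0(x)=\operatorname{diag}(x_1,\dots,x_d)$ on the orthant, or $a_0^{ij}(x)=x_i\delta_{ij}-x_ix_j$ on the simplex. Both fields obey \eqref{eq:a0}. The range of $a_0(y)$ is tangent to the smallest face containing $y$, so $\tr(a_0(y)D^2\varphi(y))\ge0$ at a local minimum of $\varphi$ on $K$. If $a\le Ca_0$ and \eqref{eq:inward_drift} holds, we may thus take $S=Ca_0(x)$ and $S_y=Ca_0(y)$. This includes the matrices $\sqrt{x_ix_j}\,\tilde a^{ij}(x)$ on the orthant, with $\tilde a$ bounded and uniformly positive definite. For these, $\rho^\beta/\det a\le C\prod_ix_i^{\beta/d-1}$, which is locally integrable. The same bound holds in affine corner coordinates on the simplex when $a$ is comparable to $a_0$.
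\end{exmp}

\begin{exmp}[Wishart operators]
\label{exmp:Wishart}
On $\sS^+(n)$, let $\langle a\xi,\xi\rangle=2\tr(x\xi\sigma\xi)$, where $\sigma=\sigma(x)$ and the matrix drift $b=b(x)$ obey
$$
\lambda I\le\sigma\le\Lambda I,\qquad b\ge(n-1)\sigma+\nu I .
$$
Fix $x$, and take $S=a(x)$ and $\langle S_y\xi,\xi\rangle=2\tr(y\xi\sigma(x)\xi)$. Suppose that $\varphi$ has a local minimum on the cone at a boundary point $y=Y^{\mathsf T}Y$, where $Y\in\RR^{(n-1)\times n}$. Applying $\frac12\sum_{l,i,j}\sigma_{ij}\partial_{Y_{li}}\partial_{Y_{lj}}$ to $\varphi(Y^{\mathsf T}Y)$ gives
$$
G_{S_y,(n-1)\sigma}\varphi(y)\ge0 .
$$
The matrix $D\varphi(y)$ is non-negative, so $G_{S_y,b}\varphi(y)\ge\nu\tr D\varphi(y)$, and the trace dominates the Euclidean norm. Hence $(a,b)\in\sP(x)$.

The field $\langle a_0(x)\xi,\xi\rangle=\tr(x\xi^2)$ is linear in $x$, comparable to $a$, and obeys \eqref{eq:a0}. If $x$ has eigenvalues $s_i$, then $a_0(x)$ has eigenvalues $(s_i+s_j)/2$, for $i\le j$. In these variables, Lebesgue measure has density proportional to $\prod_{i<j}|s_i-s_j|$. On bounded sets, therefore,
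$$
\int\frac{\rho^\beta}{\det a}\,dx\le C\int\frac{(\min_is_i)^\beta}{s_1\cdots s_n}\,ds<\infty .
$$
\end{exmp}

\section{Large exponents are necessary for operators of Heston type}
\label{sec:sharpness}
Let $d\ge2$, and write $x=(x',x_d)$ in the upper half-space. Fix $0<b_0<1$ and $0<\kappa<1-b_0$, and put
$$
G:=x_d\Delta+b_0\partial_{x_d}-M\Big\langle\frac{x'}{|x'|},D_{x'}\Big\rangle,\qquad N:=(x_d^2+\delta|x'|^2)^{1/2}.
$$
A direct calculation gives
$$
\frac{GN^\kappa}{\kappa N^{\kappa-2}}=x_d\Big(1+\delta(d-1)+b_0-(2-\kappa)\frac{x_d^2+\delta^2|x'|^2}{N^2}\Big)-M\delta|x'| .
$$
For small $\delta$, this is negative where $|x'|\le x_d$. For large $M$, it is then negative elsewhere as well.

Let $H_1$ be smooth, constant near $0$, and equal to $t^\kappa$ for $t\ge1$. Let $\sO$ be the unit half-ball, and set $u_s=c_1-s^\kappa H_1(N/s)$, with a small constant $c_1>0$. For small $s$, this smooth function obeys
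$$
u_s\le0\ \text{ on }\partial_1\sO,\qquad u_s(0)\ge c_1/2,\qquad-Gu_s\le Cs^{\kappa-1}\mathbf 1_{\{N<s\}} .
$$
The same holds after translating $G$ and $u_s$ to any $y\in\partial_0\sO\cap B_{1/2}$.

Suppose that $\sup u\le\sup_{\partial_1\sO}u^++C\|f^+\|_{L^p(\mu)}$ holds uniformly for these operators, for some measure $\mu$. Then $\mu(B_{Cs}(y))\ge C^{-1}s^{p(1-\kappa)}$ for all such $y$ and $s$. If $\mu$ is finite, a packing argument gives $p(1-\kappa)\ge d-1$. If $\mu$ is Lebesgue measure, then $p(1-\kappa)\ge d$. An estimate valid for all bounded tangential drifts thus requires $p\ge(d-1)/b_0$ for a finite measure, and $p\ge d/b_0$ for Lebesgue measure.

\end{document}
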